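\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\def\set#1{{\sf #1}}
\def\map#1{{\mathcal{#1}}}
\def\hil#1{{\mathscr{#1}}}
\def\Tr{\operatorname{Tr}}
\def\id{{\rm id}}
\def\cb{{\rm cb}}
\def\eps{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\def\Proof{\medskip\par\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip\par}

\begin{document}
\title{Stability of the attractor structure of quantum Markov chains\\ in finite and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum Markov chains which have almost stopped losing information are characterized on Hilbert spaces of finite or infinite dimension. Suppose that the second step of a chain reduces the trace distance of any two states, possibly entangled with a reference system, by at most a small number $\eta$. It is shown that the generating channel then consists of a decoding onto a classical-quantum system, a reversible step and an encoding, up to an error $C\eta$ in diamond norm. The only exception is a spectrum which fills an annulus, as for a unilateral shift. The constant $C$ is universal, and the order of the error is optimal for every channel. The result holds on all hyperfinite von Neumann algebras with separable predual. In particular, it removes the restriction to finite dimensions from Kitaev's factorization theorem for almost idempotent channels, of which it gives a short new proof. Exact attractors on an enlarged Hilbert space and Lindblad generators for the slow relaxation are also constructed, with errors independent of all dimensions.
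\end{abstract}

\maketitle

\section{Introduction}
A quantum channel describes one time step of an open system whose environment keeps no memory, and its iterates form a quantum Markov chain. Under iteration most of the information about the initial state is usually lost. The part which survives determines the phases of a dissipative system and the data it can store.

In finite dimensions and after infinitely many steps this part is well understood. Novotn\'y, Alber and Jex \cite{NAJ} described it as an attractor space spanned by the eigenvectors with eigenvalues of unit modulus, and they left the extension to infinite dimensions open. For a channel the attractor is the state space of a direct sum of matrix algebras, on which the chain acts reversibly \cite{WPG,BNPV}. Behind this lies the theorem of Choi and Effros that the range of a unital completely positive projection is a $C^*$-algebra \cite{CE}. An infinite-dimensional counterpart is known for chains with a faithful invariant state \cite{CJ}. However, an arbitrarily weak perturbation typically collapses an exact attractor to a single state, although the chain may need a very long time to reach that state. One would therefore like to know whether the same structure is present as soon as the loss of information has become slow, with errors which do not grow with the size of the system.

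Several results point in this direction. Macieszczak, Gu\c{t}\u{a}, Lesanovsky and Garrahan \cite{MGLG} derived the structure perturbatively and conjectured it for metastable manifolds of fixed dimension in large systems, allowing for rotations within the manifold. Kitaev \cite{Kitaev} proved that a finite-dimensional channel with $\|\map P^2-\map P\|_\diamond\le\eta$ factorizes through a $C^*$-algebra, with an error $O(\eta)$ independent of the dimension. His theorem underlies recent work on approximate quantum cellular automata \cite{RWW} and on reduced models of metastable dynamics \cite{LLR}. In the latter work Li, Lin and Ragone approximate such a channel by an exactly idempotent one within $C_r\eta^{1/3}$, where $r$ bounds the number of slow modes. They also show that on the original Hilbert space no bound independent of $r$ is possible.

Two restrictions remain. Almost idempotence excludes motion within the attractor. More seriously, Kitaev's proof is tied to finite dimensions, because it finds projections by the Lefschetz--Hopf theorem and assembles the algebra in finitely many steps. It does not cover oscillators, infinite spin systems or quantum fields.

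Our purpose is to remove both restrictions. The main result, theorem \ref{thm:main}, states that a small loss of distinguishability in the second step, together with one spectral condition which is automatic in finite dimensions, is equivalent to an approximately reversible dynamics on an algebra. Its core is a stable version of the Choi--Effros theorem. We correct an almost associative product to an associative one by iteration, in the spirit of the perturbation theory of Banach algebras \cite{Johnson,RT}. Kitaev considered this route and observed that the usual solution of the linearized equation, an average over the unitary group, requires an error below the inverse dimension. The new ingredient is a solution without averaging (lemma \ref{lem:step}). It can be read as an approximate form of the vanishing of completely bounded cohomology due to Christensen, Effros and Sinclair \cite{CES}, valid before any exact algebra is available.

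Section \ref{SecII} collects the known tools. In Sec.~\ref{SecIII} the slow modes are separated from the fast ones. In Sec.~\ref{SecIV} the slow observables are turned into a von Neumann algebra, and in Sec.~\ref{SecV} the reversible dynamics on this algebra is constructed. Exact attractors and effective generators are the subject of Sec.~\ref{SecVI}. In Sec.~\ref{SecVII} the main theorem is extended to hyperfinite algebras of observables.

\section{Basic properties of completely bounded maps\label{SecII}}
In this section we fix the notation and recall the results on which the proofs rest. General references are \cite{Paulsen,Takesaki}.

Let $\hil H$ be a separable Hilbert space and $\set M=\set B(\hil H)$. The predual $\set M_*$ is the trace class. A channel between preduals of von Neumann algebras is a map $\map P$ whose adjoint $\map P^\dagger$ is normal (weak$^*$ continuous), unital and completely positive (UCP). The diamond norm of a map is the completely bounded norm of its adjoint. A channel is called reversible if its adjoint is a $*$-automorphism. For $\set N=\bigoplus_j\set B(\hil H_j)$ the normal states are block diagonal density operators, and a reversible channel permutes blocks of equal dimension and conjugates them by unitaries.

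A von Neumann algebra $\set N\subseteq\set B(\hil K)$ is injective if it is the range of a UCP projection on $\set B(\hil K)$. It suffices that it is the range of a completely bounded projection \cite{CS94,Pisier}. If $\set N_*$ is separable, injectivity is equivalent to hyperfiniteness, i.e. to being generated by an increasing sequence of finite-dimensional $*$-subalgebras \cite{Connes}.

A multilinear map $c$ acts on $n\times n$ matrices by the rule of matrix multiplication. For two arguments this means $c(X,Y)_{ij}=\sum_l c(X_{il},Y_{lj})$. The supremum over $n$ of the resulting norms is $\|c\|_\cb$. This norm is submultiplicative when one map is inserted into an argument of another. We call $c$ normal if it is normal in each argument. For linear and multilinear expressions, $O(\delta)$ denotes a term whose completely bounded norm (diamond norm on preduals) is at most $C\delta$ with a \emph{universal} constant $C$. Likewise, ``small'' means below a universal positive constant.

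A matrix over $\set M$ is a bounded operator between spaces of the form $\hil H\otimes\ell^2(\Omega)$ whose entries lie in $\set M$. Rows and columns are special cases. Normal completely bounded maps act entrywise on such matrices with the same bound, and normal $*$-homomorphisms remain multiplicative. We use the following theorems of Stinespring and of Christensen and Sinclair \cite{CS87}.

\begin{theorem}\label{thm:dil}
\begin{itemize}
\item[(1)] A normal UCP map $\Phi:\set M\to\set M$ has the form $\Phi(x)=J^\dagger\sigma(x)J$. Here $\sigma$ is a normal $*$-homomorphism into matrices over $\set M$, and $J=\sigma(I)J$ is a column over $\set M$ with $J^\dagger J=I$.
\item[(2)] A normal completely bounded multilinear map $c:\set M^k\to\set M$ has the form
\[
c(x_1,\dots,x_k)=F(x_1,\dots,x_{k-1})\,\pi(x_k)\,V .
\]
Here $\pi$ is a normal $*$-homomorphism into matrices over $\set M$, $V=\pi(I)V$ is a column over $\set M$, and $F$ is a normal multilinear map into rows over $\set M$ with $\|F\|_\cb\|V\|\le\|c\|_\cb$.
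\end{itemize}
\end{theorem}

We also need a standard consequence of Wittstock's decomposition theorem.

\begin{lemma}\label{lem:ucp}
Let $\varphi$ be a normal $*$-preserving map from a von Neumann algebra into an injective one. If $\|\varphi\|_\cb\le1+\eps$ and $\|\varphi(I)-I\|\le\eps$ with $\eps$ small, then $\varphi$ differs from a normal UCP map by $O(\eps)$.
\end{lemma}
\Proof
There is a completely positive map $\psi$ with $\|\psi\|\le1+\eps$ such that $\psi-\varphi$ is completely positive \cite{Wittstock}. Passing to the normal part of $\psi$ preserves these properties, because $\varphi$ is normal. Now $0\le\psi(I)-\varphi(I)\le2\eps I$, so that $\|\psi-\varphi\|_\cb\le2\eps$. The map $\psi(I)^{-1/2}\psi(\cdot)\psi(I)^{-1/2}$ has the required properties.
\QED

\section{Spectral properties of chains with small information loss\label{SecIII}}
In this section we show that a small loss of information separates slow from fast modes. The information loss of a channel $\map P$ is defined by
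\begin{equation}\label{eq:eta}
\eta(\map P)=\sup_{\|X\|_1\le1}\Big(\|\map P X\|_1-\|\map P^2X\|_1\Big).
\end{equation}
Here $X$ is a trace class operator on $\mathbb C^k\otimes\hil H$, $k$ is arbitrary, and $\map P$ acts on the second factor. Replacing $X$ by $\frac12\left(\begin{smallmatrix}0&X\\X^\dagger&0\end{smallmatrix}\right)$ shows that $\eta(\map P)$ is the supremum of the decrease of the trace distance of two states in the second step. The first step may destroy any amount of information. In applications $\map P$ is the propagator over a time in which the fast relaxation has taken place. Clearly $\eta(\map P)\le\|\map P^2-\map P\|_\diamond$, while $\eta$ vanishes for every unitary channel.

\begin{theorem}\label{thm:spec}
Let $\eta=\eta(\map P)\le1/8$.
\begin{itemize}
\item[(1)] The annulus $2\eta<|\lambda|<1-2\eta$ is either contained in the spectrum of $\map P$ or disjoint from it. In finite dimensions it is disjoint from it.
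\item[(2)] Suppose that $1/2$ is not in the spectrum. Let $\Pi$ be the spectral projection for $|\lambda|>1/2$, and let $\map R$ be the inverse of $\map P$ on the range of $\Pi$, extended by zero on its kernel. Then $\Pi$ and $\map R$ preserve adjoints and traces, and
\begin{equation}\label{eq:spec}
\|\map P^n-\map P^n\Pi\|_\diamond\le(16\eta)^n\quad(n\ge1),\qquad
\|\Pi\|_\diamond\le1+32\eta,\qquad \|\map R\|_\diamond\le1+288\eta .
\end{equation}
\end{itemize}
\end{theorem}
\Proof
Let $s=|\lambda|<1$ and $Y=(\map P-\lambda)X$. Then
\[
\|Y\|_1\ge\|\map PY\|_1\ge(1-s)\|\map PX\|_1-\eta\|X\|_1\ge(1-s)\big(s\|X\|_1-\|Y\|_1\big)-\eta\|X\|_1 ,
\]
and hence
\begin{equation}\label{eq:below}
2\|(\map P-\lambda)X\|_1\ge\big(s(1-s)-\eta\big)\|X\|_1 .
\end{equation}
Thus the annulus contains no approximate eigenvalue and therefore no boundary point of the spectrum. As the annulus is connected, {\it (1)} follows.

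In case {\it (2)}, Eq.~(\ref{eq:below}) gives $\|(\map P-\lambda)^{-1}\|_\diamond\le16$ on the circle $|\lambda|=1/2$. With $\map Q=\id-\Pi$ and integrals over this circle,
\[
\map P^n\map Q=\frac1{2\pi i}\oint\lambda^n(\lambda-\map P)^{-1}d\lambda,\qquad
\map R=\frac1{2\pi i}\oint\lambda^{-1}(\map P-\lambda)^{-1}d\lambda .
\]
Therefore $\|\map P^n\map Q\|_\diamond\le8\cdot2^{-n}$ and $\|\map R\|_\diamond\le16$. Adjoints are preserved because the circle is symmetric under conjugation, and traces because $\map P^\dagger(I)=I$.

We apply (\ref{eq:eta}) to the operators $\map P^n\map QX$ and sum over $n\ge0$. The sum telescopes and yields $\|\map P\map Q\|_\diamond\le16\eta$, which implies the first bound. Applying (\ref{eq:eta}) to $\map RX$ and to $\map R^2X$ yields
\[
\|\Pi X\|_1\le\|\map P\Pi X\|_1+16\eta\|X\|_1,\qquad
\|\map RX\|_1\le\|\Pi X\|_1+256\eta\|X\|_1 .
\]
Since $\|\map P\Pi\|_\diamond\le1+16\eta$, the other two bounds follow.
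\QED

The range of $\Pi$ takes over the role of the attractor space. The other alternative in {\it (1)} occurs for conjugation by a unilateral shift, which loses no information but carries every state off to infinity.

Trace non-increasing operations, as studied in Ref.~\cite{NAJ}, need no separate treatment. One adds an absorbing level which collects the lost probability and has no coherences with the other levels. This adds at most the points $0$ and $1$ to the spectrum. It at most doubles (\ref{eq:eta}), because the probability lost in the second step is at most $\eta$.

\section{Construction of the attractor algebra\label{SecIV}}
The projection $\Pi^\dagger$ need not be positive, so the Choi--Effros theorem does not apply to it. In this section we show that its range nevertheless becomes a von Neumann algebra after a small change of product and norm.

Throughout the section $\Theta:\set M\to\set M$ is a normal, unital, $*$-preserving map with
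\begin{equation}\label{eq:theta}
\Theta^2=\Theta,\qquad\|\Theta\|_\cb\le1+\eps ,
\end{equation}
and $\eps$ is small. We write $\set A=\Theta(\set M)$ and $a\circ b=\Theta(ab)$. The letters $a,b,d,f$ denote elements of $\set A$, and $x,y$ denote elements of $\set M$. By lemma \ref{lem:ucp} there is a normal UCP map $\Phi=\Theta+O(\eps)$. It satisfies $\Phi^2=\Phi+O(\eps)$ and $\Phi(a)=a+O(\eps)$. With its dilation $\Phi=J^\dagger\sigma(\cdot)J$ we define the columns
\begin{equation}\label{eq:D}
D(x)=\sigma(x)J-J\Phi(x)=(I-JJ^\dagger)\sigma(x)J ,
\end{equation}
for which $D(x)^\dagger D(y)=\Phi(x^\dagger y)-\Phi(x)^\dagger\Phi(y)$. On columns we use the seminorm $\|X\|_\Phi=\|\sigma(X)J\|=\|\Phi(X^\dagger X)\|^{1/2}$. It obeys
\begin{equation}\label{eq:semi}
\|X\|_\Phi\le\|X\|,\qquad\|ZX\|_\Phi\le\|Z\|\,\|X\|_\Phi,\qquad\|\Phi(Y^\dagger X)\|\le\|Y\|_\Phi\|X\|_\Phi .
\end{equation}

The starting point is the approximate associativity of $\circ$. It is due to Kitaev \cite{Kitaev}. We include a proof because the intermediate estimates are needed later.

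\begin{lemma}\label{lem:assoc}
The following relations hold for contractions at every matrix level:
\begin{itemize}
\item[(1)] $\|D(a)\|_\Phi=O(\sqrt\eps)$ and $\|D(ab)\|_\Phi=O(\sqrt\eps)$.
\item[(2)] $\Theta(x)\circ a=\Theta(xa)+O(\sqrt\eps)$ and $a\circ\Theta(x)=\Theta(ax)+O(\sqrt\eps)$.
\item[(3)] $(a\circ b)\circ d-a\circ(b\circ d)=O(\eps)$.
\end{itemize}
\end{lemma}
\Proof
The assumptions are unchanged by tensoring with a matrix algebra, so the same computation applies at each level. First,
\[
\|D(a)\|_\Phi^2=\big\|\Phi^2(a^\dagger a)-\Phi\big(\Phi(a)^\dagger\Phi(a)\big)\big\|=O(\eps).
\]
For a column $X$ with $\|X\|\le1$, the relation $\Phi^2=\Phi+O(\eps)$ and $\sigma(b)J=D(b)+J\Phi(b)$ give
\[
\|Xb\|_\Phi\le\|\sigma(X)\sigma(b)J\|_\Phi+O(\sqrt\eps)\le\|D(b)\|_\Phi+\|\sigma(X)J\|+O(\sqrt\eps)=\|X\|_\Phi+O(\sqrt\eps).
\]
We use this for $X=D(a)$ in the identity $D(ab)=(I-JJ^\dagger)\sigma(a)D(b)+D(a)\Phi(b)$ and obtain {\it (1)}. Next,
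\[
\Theta(xd)-\Theta(x)\circ d=\Phi\big(D(x^\dagger)^\dagger D(d)\big)+O(\eps).
\]
By (\ref{eq:semi}) and {\it (1)} the right hand side is $O(\sqrt\eps)$ in general and $O(\eps)$ for $x=ab$. Together with the adjoint relation this proves {\it (2)}. It also shows that both terms in {\it (3)} equal $\Theta(abd)+O(\eps)$.
\QED

We call a bilinear map $g:\set A\times\set A\to\set A$ admissible if it is normal and completely bounded and satisfies $g(a,b)^\dagger=g(b^\dagger,a^\dagger)$. For an admissible product $a\cdot b$ we define the associator $h$ and the coboundary of $g$ by
\begin{align*}
h(a,b,d)&=(a\cdot b)\cdot d-a\cdot(b\cdot d),\\
\partial g(a,b,d)&=a\cdot g(b,d)-g(a\cdot b,d)+g(a,b\cdot d)-g(a,b)\cdot d .
\end{align*}
The modified product $a\cdot b+g(a,b)$ has the associator
\begin{equation}\label{eq:new}
h(a,b,d)-\partial g(a,b,d)+g(g(a,b),d)-g(a,g(b,d)).
\end{equation}
The next lemma is the main step. It removes a fixed fraction of $h$, however small $h$ already is in comparison with $\eps$.

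\begin{lemma}\label{lem:step}
There is a universal $\delta>0$ with the following property. If $\eps\le\delta^2$, and if the admissible product $a\cdot b$ differs from $a\circ b$ by at most $\delta$ in completely bounded norm, then there is an admissible $g$ with
\begin{equation}\label{eq:step}
\|g\|_\cb\le9\|h\|_\cb,\qquad\|h-\partial g\|_\cb\le\tfrac23\|h\|_\cb .
\end{equation}
\end{lemma}
\Proof
We may assume $h\neq0$ and put $c=h/\|h\|_\cb$. Expanding the associators shows that every bilinear product satisfies the exact identity
\begin{equation}\label{eq:penta}
a\cdot c(b,d,f)-c(a\cdot b,d,f)+c(a,b\cdot d,f)-c(a,b,d\cdot f)+c(a,b,d)\cdot f=0 .
\end{equation}
By lemma \ref{lem:assoc} we also have
\begin{equation}\label{eq:module}
\Theta(x)\cdot a=\Theta(xa)+O(\delta),\qquad a\cdot\Theta(x)=\Theta(ax)+O(\delta).
\end{equation}

We first turn (\ref{eq:penta}) into an exact orthogonality relation. Inserting $\Theta$ into each argument extends $c$ to $\set M^3$ with completely bounded norm at most $2$. By theorem \ref{thm:dil},
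\[
c(a,b,\Theta(x))=F(a,b)\pi(x)V,\qquad\|F\|_\cb\le8,\quad\|V\|\le\tfrac14 .
\]
Consider the rows
\[
G(a,b,d)=aF(b,d)-F(a\cdot b,d)+F(a,b\cdot d)-F(a,b)\pi(d).
\]
We set $f=\Theta(x)$ in (\ref{eq:penta}) and use (\ref{eq:module}) and the fact that $\Theta$ fixes the values of $c$. This gives $\Theta\big(G(a,b,d)\pi(x)V+c(a,b,d)x\big)=O(\delta)$, and the same holds with $\Phi$ in place of $\Theta$. Theorem \ref{thm:dil}, applied to this normal four-linear map after extension by $\Theta$, yields
\begin{equation}\label{eq:rem}
\Phi\big(G(a,b,d)\pi(x)V+c(a,b,d)x\big)=R(a,b,d)\tau(x)W,\qquad\|R\|_\cb=O(\delta),\quad\|W\|\le\tfrac14 ,
\end{equation}
with a normal $*$-homomorphism $\tau$. Suppressing the arguments $a,b,d$, we define
\[
X=\begin{pmatrix}J^\dagger\sigma(G)&\;J^\dagger\sigma(c)&\;-R\end{pmatrix},\qquad
\theta(x)=\sigma(\pi(x))\oplus\sigma(x)\oplus\tau(x),\qquad
Y=\begin{pmatrix}\sigma(V)J\\J\\W\end{pmatrix}.
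\]
Then (\ref{eq:rem}) states that $X\theta(x)Y=0$ for all $a,b,d,x$.

Let $q=(q_{ij})_{i,j=1}^3$ be the projection onto the closed span of the ranges of all $\theta(x)Y$. It is a matrix over $\set M$ and does not depend on $a,b,d$. It commutes with $\theta(\set M)$, and it satisfies $qY=Y$ and $Xq=0$. From these three properties we read off
\begin{gather}
\sigma(\pi(x))\,q_{12}=q_{12}\,\sigma(x),\label{eq:q1}\\
\|J-q_{22}J\|=\|q_{21}\sigma(V)J+q_{23}W\|\le\tfrac12,\label{eq:q2}\\
J^\dagger\sigma(G)q_{12}+J^\dagger\sigma(c)q_{22}=Rq_{32}.\label{eq:q3}
\end{gather}
The formula $\Lambda(Z)=J^\dagger\sigma(Z)q_{12}J$ defines a normal complete contraction from rows to $\set M$. Multiplying (\ref{eq:q3}) by $J$ from the right and using (\ref{eq:q2}) we obtain
\begin{equation}\label{eq:half}
\|\Lambda(G)+\Phi(c)\|_\cb\le\tfrac12+O(\delta).
\end{equation}

Next we show that $\Theta\Lambda$ almost respects multiplication from both sides. Equations (\ref{eq:D}) and (\ref{eq:q1}) give
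\begin{align*}
\Lambda(aZ)&=\Phi(a)\Lambda(Z)+D(a^\dagger)^\dagger\sigma(Z)q_{12}J,\\
\Lambda(Z\pi(d))&=\Lambda(Z)\Phi(d)+J^\dagger\sigma(Z)q_{12}D(d).
\end{align*}
By (\ref{eq:semi}) and lemma \ref{lem:assoc}, the map $\Phi$, and hence $\Theta$, sends the last term of each line to a term $O(\sqrt\eps)$. With (\ref{eq:module}) it follows that
\[
\Theta\Lambda(aZ)=a\cdot\Theta\Lambda(Z)+O(\delta),\qquad
\Theta\Lambda(Z\pi(d))=\Theta\Lambda(Z)\cdot d+O(\delta).
\]
Thus the normal map $g_0(a,b)=-\Theta\Lambda(F(a,b))$ satisfies $\|g_0\|_\cb\le9$ and $\partial g_0=-\Theta\Lambda(G)+O(\delta)$. Since $\Theta\Phi(c)=c+O(\eps)$, Eq.~(\ref{eq:half}) implies
\[
\|c-\partial g_0\|_\cb\le\tfrac12+O(\delta)\le\tfrac23
\]
for a suitable universal $\delta$. Hence $g=\|h\|_\cb\,g_0$ satisfies (\ref{eq:step}).

It remains to make $g$ admissible. The operations $g^\#(a,b)=g(b^\dagger,a^\dagger)^\dagger$ and $h^\#(a,b,d)=h(d^\dagger,b^\dagger,a^\dagger)^\dagger$ preserve completely bounded norms. As the product is admissible, $h^\#=-h$ and $(\partial g)^\#=-\partial(g^\#)$. Therefore $g^\#$ satisfies (\ref{eq:step}) as well, and so does the admissible map $(g+g^\#)/2$.
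\QED

Iterating this step leads to the stable Choi--Effros theorem.

\begin{theorem}\label{thm:algebra}
There is a product $a\star b=\Theta(ab)+O(\eps)$ on $\set A$ with the following properties:
\begin{itemize}
\item[(1)] With the product $\star$, the involution $\dagger$ and a suitable norm, $\set A$ is an injective von Neumann algebra $\set N$ with separable predual.
\item[(2)] The inclusion $\iota:\set N\to\set M$ and the map $\kappa:\set M\to\set N$, $\kappa(x)=\Theta(x)$, are normal and $*$-preserving. Their completely bounded norms are at most $1+O(\eps)$, and they are unital up to $O(\eps)$. Moreover, $\kappa\iota=\id$ and $\iota\kappa=\Theta$.
\item[(3)] The algebra $\set N$ is isomorphic to a finite or countable direct sum $\bigoplus_j\set B(\hil H_j)$.
\end{itemize}
\end{theorem}
\Proof
We start from the product $\circ$, whose associator has norm $t_0=O(\eps)$, and repeatedly add the correction of lemma \ref{lem:step}. By (\ref{eq:new}) the norms of the successive associators obey $t_{n+1}\le\frac23t_n+162t_n^2\le\frac34t_n$. The norms of the corrections add up to at most $36t_0$. For small $\eps$ this is below $\delta$, so the lemma remains applicable. The products converge in completely bounded norm to an admissible associative product $a\star b=\Theta(ab)+O(\eps)$.

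The maps $a\mapsto I\star a$ and $a\mapsto a\star I$ differ from the identity by $O(\eps)$ and are therefore bijective. Let $e=I+O(\eps)$ solve $I\star e=I$. Then $I\star(e\star a)=I\star a$, so $e$ is a left unit. A right unit exists for the same reason, and hence $e$ is a unit. The Schwarz inequality $\Phi(a^\dagger a)\ge\Phi(a)^\dagger\Phi(a)$ shows that at all matrix levels
\begin{equation}\label{eq:munu}
\|a^\dagger\star a\|\ge\mu\|a\|^2,\qquad\|a\star b\|\le\nu\|a\|\,\|b\|,\qquad\mu,\nu=1+O(\eps).
\end{equation}
For $b=b^\dagger$, repeated squaring gives $\mu\|b\|\le r(b)\le\nu\|b\|$, where $r$ is the spectral radius with respect to $\star$. The exponentials $u_t=\exp_\star(itb)$ satisfy $u_t^\dagger\star u_t=e$, so by (\ref{eq:munu}) they are bounded for $t\in\mathbb R$. Consequently $b$ has real spectrum. By Pt\'ak's theorem \cite{Ptak}, in a Banach $*$-algebra whose self-adjoint elements have real spectra, $|a|=r(a^\dagger\star a)^{1/2}$ is a $C^*$-seminorm. Our estimates give
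\[
\mu\|a\|\le|a|\le\nu\|a\| .
\]
Thus $\set N=(\set A,\star,|\cdot|)$ is a $C^*$-algebra. The $C^*$-norm of a finite matrix over $\set N$ is given by the same spectral radius formula and obeys the same bounds. This proves the estimates in {\it (2)}.

As $\Theta$ is normal, $\set A$ is weak$^*$ closed. It is the dual of the separable closed subspace $\set A_*\subseteq\set N^*$ of its weak$^*$ continuous functionals. Because $\star$ is normal, $\set A_*$ is invariant under left and right multiplication. Hence $\set A_*=\set N^*z$ for a central projection $z\in\set N^{**}$ (theorem III.2.7 of Ref.~\cite{Takesaki}). The canonical bijection $\set N\to(\set A_*)^*=\set N^{**}z$ is the $*$-homomorphism $a\mapsto az$. So $\set N$ is a von Neumann algebra with predual $\set A_*$, and $\iota$ and $\kappa$ are normal.

Represent $\set N$ as a von Neumann algebra on a space $\hil K$. Since $\set M$ is injective, $\iota$ extends to a completely bounded map $\set B(\hil K)\to\set M$ \cite{Paulsen}. Followed by $\kappa$, this is a completely bounded projection onto $\set N$, so $\set N$ is injective.

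Finally, $\set N_*$ is isomorphic to a closed subspace of the trace class. The latter is a separable dual space, so $\set N_*$ has the Radon--Nikod\'ym property. A von Neumann algebra with such a predual is a direct sum of type I factors \cite{Chu}, which is {\it (3)}.
\QED

\section{Construction of the reversible dynamics\label{SecV}}
In this section the motion of the slow observables is identified with an automorphism of $\set N$. That almost completely isometric von Neumann algebras are isomorphic was proved by Ricard and Roydor \cite{RR}. For hyperfinite algebras an averaging argument of Christensen \cite{Christensen} gives the linear error which we need.

\begin{lemma}\label{lem:iso}
Let $\Psi:\set N\to\set N_1$ and $\Psi_1:\set N_1\to\set N$ be normal UCP maps between von Neumann algebras, and let $\set N$ be hyperfinite. If $\|\Psi_1\Psi-\id\|_\cb\le\eps$ and $\|\Psi\Psi_1-\id\|_\cb\le\eps$ with $\eps$ small, then there is a $*$-isomorphism $\alpha=\Psi+O(\eps)$ from $\set N$ onto $\set N_1$.
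\end{lemma}
\Proof
Write $\Psi=V^\dagger\pi(\cdot)V$ with a normal unital representation $\pi$ and an isometry $V$, and put $p=VV^\dagger$. For a unitary $u\in\set N$ consider
\[
z=I-\Psi(u)^\dagger\Psi(u)=V^\dagger\pi(u)^\dagger(I-p)\pi(u)V\ge0 .
\]
The Schwarz inequality gives $0\le\Psi_1(z)\le I-\Psi_1\Psi(u)^\dagger\,\Psi_1\Psi(u)=O(\eps)$. Applying $\Psi$ we find $z=O(\eps)$. The same holds for $u^\dagger$, so $\|\pi(u)p\pi(u)^\dagger-p\|=O(\sqrt\eps)$.

We average $\pi(u)p\pi(u)^\dagger$ over the unitary groups of increasing finite-dimensional subalgebras generating $\set N$, and take a weak$^*$ limit point. Its spectral projection $q$ for $(1/2,\infty)$ commutes with $\pi(\set N)$ and satisfies $\|q-p\|=O(\sqrt\eps)$. Thus $V_1=qV(V^\dagger qV)^{-1/2}$ is an isometry onto the range of $q$, and $\alpha=V_1^\dagger\pi(\cdot)V_1$ is a $*$-homomorphism. From $\|(I-q)V\|^2=O(\eps)$ and
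\[
\Psi(x)=V^\dagger q\pi(x)qV+V^\dagger(I-q)\pi(x)(I-q)V
\]
we obtain $\alpha=\Psi+O(\eps)$.

The projection $q$ lies in the von Neumann algebra generated by $\pi(\set N)$ and $p$. Compression by $V$ maps this algebra into $\set N_1$, because $V^\dagger\pi(x_1)p\cdots p\pi(x_n)V=\Psi(x_1)\cdots\Psi(x_n)$. So $\alpha$ takes values in $\set N_1$. It is bijective since $\alpha\Psi_1$ and $\Psi_1\alpha$ are close to the identity.
\QED

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are universal constants $\eta_0>0$ and $C$ such that the following statements hold for every channel $\map P$ on a separable Hilbert space.
\begin{itemize}
\item[(1)] Suppose that $\eta=\eta(\map P)\le\eta_0$ and that $1/2$ is not in the spectrum of $\map P$, the latter being automatic in finite dimensions. Then there are an algebra $\set N=\bigoplus_j\set B(\hil H_j)$, a decoding channel $\map D:\set M_*\to\set N_*$, an encoding channel $\map E:\set N_*\to\set M_*$ and a reversible channel $\map U$ on $\set N_*$ with
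\begin{equation}\label{eq:main}
\|\map D\map E-\id\|_\diamond\le C\eta,\qquad
\|\map E\map D-\Pi\|_\diamond\le C\eta,\qquad
\|\map P^n-\map E\,\map U^n\map D\|_\diamond\le Cn\eta\quad(n\ge1).
\end{equation}
\item[(2)] Conversely, suppose that channels of this kind satisfy $\|\map D\map E-\id\|_\diamond\le\delta$ and $\|\map P-\map E\,\map U\map D\|_\diamond\le\delta$ with $\delta<1/10$. Then $\eta(\map P)\le5\delta$, and $1/2$ is not in the spectrum of $\map P$.
\end{itemize}
\end{theorem}
\Proof
By theorem \ref{thm:spec} the map $\Theta=\Pi^\dagger$ satisfies (\ref{eq:theta}) with $\eps=32\eta$. Let $\set N,\iota,\kappa$ be given by theorem \ref{thm:algebra}. Lemma \ref{lem:ucp} provides channels with
\begin{equation}\label{eq:DE}
\map D^\dagger=\iota+O(\eta),\qquad\map E^\dagger=\kappa+O(\eta).
\end{equation}
This proves the first two bounds.

The exact evolution of the slow observables is $S=\kappa\map P^\dagger\iota$. Its powers $S^n=\kappa(\map P^\dagger)^n\iota$ have completely bounded norm at most $2$, and $\iota S^n\kappa=(\map P^n\Pi)^\dagger$. For any channel $\map V$ on $\set N_*$, a telescoping sum together with (\ref{eq:spec}) and (\ref{eq:DE}) therefore gives
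\begin{equation}\label{eq:tele}
\|\map P^n-\map E\map V^n\map D\|_\diamond\le O(\eta)+2n\|S-\map V^\dagger\|_\cb\qquad(n\ge1).
\end{equation}
The inverse of $S$ is $\kappa\map R^\dagger\iota$. By (\ref{eq:spec}), lemma \ref{lem:ucp} applies to $S$ and to $S^{-1}$ with an error $O(\eta)$. The two resulting UCP maps are inverse to each other up to $O(\eta)$. Lemma \ref{lem:iso} yields an automorphism $\map U^\dagger=S+O(\eta)$, and (\ref{eq:tele}) completes the proof of {\it (1)}.

Under the assumptions of {\it (2)}, the channel $\map E\,\map U^{-1}\map D$ satisfies $\|\map E\,\map U^{-1}\map D\map P^2-\map P\|_\diamond\le5\delta$. As channels contract the trace norm, $\eta(\map P)\le5\delta$. The map $\map B=\map U\map D\map E$ is within $\delta$ of an invertible isometry, so $\|(\lambda-\map B)^{-1}\|_\diamond\le4$ at $\lambda=1/2$. Hence
\[
(\lambda-\map E\,\map U\map D)^{-1}=\lambda^{-1}\big(\id+\map E(\lambda-\map B)^{-1}\map U\map D\big)
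\]
has norm at most $10$ at this point, and $\lambda-\map P$ is invertible as well.
\QED

Thus, for every channel covered by {\it (1)}, the information loss and the smallest possible error of the factorization agree up to universal factors. In diamond norm this establishes the structure of metastable manifolds proposed in Ref.~\cite{MGLG}, including rotations and without any bound on the number of slow modes.

The algebra is unique. Indeed, let $\map E_1,\map U_1,\map D_1$ be a second factorization with small errors. From $\map E\approx\map P\map E\,\map U^{-1}$ and $\map E_1\map D_1\map P\approx\map P$ we get $(\map D\map E_1)(\map D_1\map E)\approx\id$, and likewise in the opposite order. By lemma \ref{lem:iso} the two algebras are isomorphic.

The case without rotations is Kitaev's factorization theorem, now in arbitrary dimension.

\begin{corollary}\label{cor:idem}
If $\|\map P^2-\map P\|_\diamond\le\eta$ with $\eta$ small, then (\ref{eq:main}) holds with $\map U=\id$ and a universal constant. No spectral assumption is needed.
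\end{corollary}
\Proof
The map $(2\map P-\id)^2=\id+4(\map P^2-\map P)$ is invertible, so theorem \ref{thm:main} applies. Moreover, $\map P\Pi-\Pi=\map R(\map P^2-\map P)=O(\eta)$. Hence $S=\id+O(\eta)$, and we may take $\map V=\id$ in (\ref{eq:tele}).
\QED

\section{Construction of exact attractors and effective generators\label{SecVI}}
In this section two consequences of the factorization are derived. The first concerns the approximation by a chain with an exact attractor. On the original Hilbert space no dimension-independent approximation of almost idempotent channels by idempotent ones exists \cite{LLR}. The obstruction disappears if extra levels are allowed. As in Ref.~\cite{LLR}, the proof modifies the dilations of $\map D$ and $\map E$. It uses a simple instance of the continuity of dilations \cite{KSW}.

\begin{theorem}\label{thm:exact}
In the situation of theorem \ref{thm:main}(1) or corollary \ref{cor:idem} there are a Hilbert space $\hil L\supseteq\hil H$ and channels $\map D_0:\set B(\hil L)_*\to\set N_*$ and $\map E_0:\set N_*\to\set B(\hil L)_*$ with the following properties:
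\begin{itemize}
\item[(1)] $\map D_0\map E_0=\id$. Thus $\map P_0=\map E_0\,\map U\map D_0$ reaches an exact attractor in one step, and it is idempotent if $\map U=\id$.
\item[(2)] On inputs supported on $\hil H$ one has $\map P_0^n=\map P^n+O(\sqrt\eta+n\eta)$ for all $n\ge1$.
\item[(3)] If $\hil H$ is finite dimensional, one can achieve $\dim\hil L\le3\dim\hil H$.
\end{itemize}
\end{theorem}
\Proof
The Stinespring dilation of $\map D^\dagger$ embeds $\hil H$ into a space $\hil L=\bigoplus_j\hil H_j\otimes\hil K_j$. The channel $\map D$ is then the restriction of $\map D_0(\rho)=\bigoplus_j\Tr_{\hil K_j}(P_j\rho P_j)$, where $P_j$ projects onto the $j$-th summand.

Let $V_j:\hil H_j\to\hil H\otimes\hil F_j$ be an isometry dilating $\map E$ on the $j$-th block. For a unitary $u$ on $\hil H_j$ let $\hat u$ act as $u\otimes I$ on $\hil H_j\otimes\hil K_j\otimes\hil F_j$ and as zero on the other summands of $\hil L\otimes\hil F_j$. From $\map D\map E=\id+O(\eta)$ we get $V_j^\dagger\hat uV_j=u+O(\eta)$ and hence $\|\hat uV_ju^\dagger-V_j\|=O(\sqrt\eta)$.

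The signed permutation matrices which move only finitely many basis vectors act irreducibly on $\hil H_j$ and form an increasing union of finite groups. We average $\hat uV_ju^\dagger$ over these groups and take a weak limit point. It intertwines $u$ and $\hat u$, so it has the form $I\otimes|\phi_j\rangle$ with $\phi_j\in\hil K_j\otimes\hil F_j$. After normalizing $\phi_j$ we have
\begin{equation}\label{eq:phi}
\big\|V_j-I\otimes|\phi_j\rangle\big\|=O(\sqrt\eta)
\end{equation}
uniformly in $j$. Put $\gamma_j=\Tr_{\hil F_j}|\phi_j\rangle\langle\phi_j|$ and $\map E_0(\bigoplus_j\rho_j)=\bigoplus_j\rho_j\otimes\gamma_j$. Then {\it (1)} holds and $\map E_0=\map E+O(\sqrt\eta)$. Since $\map P_0^n=\map E_0\,\map U^n\map D_0$, statement {\it (2)} follows from (\ref{eq:main}).

For {\it (3)} let $P$ project onto $\hil H$, and put $d_j=\dim\hil H_j$ and $T_j=d_j^{-1}\Tr_{\hil H_j}(P_jPP_j)$. Then $0\le T_j\le I$ and $\sum_jd_j\Tr T_j=\dim\hil H$. Because $V_j$ takes values in $\hil H\otimes\hil F_j$, Eq.~(\ref{eq:phi}) implies $\Tr\gamma_j(I-T_j)=O(\eta)$. The spectral projection $Q_j$ of $T_j$ for $[1/2,1]$ satisfies $I-Q_j\le2(I-T_j)$ and $Q_j\le2T_j$. By the first inequality, (\ref{eq:phi}) remains true when $\phi_j$ is replaced by the normalization of $(Q_j\otimes I)\phi_j$. We may then replace $\hil L$ by its subspace $\hil H+\bigoplus_j\hil H_j\otimes Q_j\hil K_j$. By the second inequality its dimension is at most $3\dim\hil H$.
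\QED

The square root cannot be improved, as a qubit example from Ref.~\cite{Kitaev} shows. Let $\map P$ measure in the basis $|0\rangle,|1\rangle$ and prepare $|\psi\rangle$ or $|1\rangle$, respectively, where $|\langle1|\psi\rangle|^2=\eta$. Then $\map P^2=\map P+O(\eta)$ and $\set N=\mathbb C^2$. All outputs of $\map P_0$ therefore commute, whereas the two prepared states have a commutator of order $\sqrt\eta$.

The second consequence concerns the times at which the slow modes relax. They lie beyond the range $n\ll1/\eta$ of (\ref{eq:main}), and also beyond the range of the error bound $2C_rn\eta^{1/3}$ for the reduced models of Ref.~\cite{LLR}. Since our factorization has a linear error, the familiar device of coarse graining in time reaches them.

\begin{theorem}\label{thm:gen}
In the situation of corollary \ref{cor:idem} let $\Gamma=\|\map P\Pi-\Pi\|_\diamond=O(\eta)$ be the rate of the slow dynamics. There is a bounded generator $\map L$ of a semigroup of channels on $\set N_*$ such that
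\[
\map P^n=\map E\,e^{n\map L}\,\map D+O\big(\eta+n\Gamma\sqrt\eta\big)\qquad(n\ge1).
\]
\end{theorem}
\Proof
We have $S=\id+O(\Gamma)$, so for $\Gamma=0$ we take $\map L=0$. Otherwise let $m=\lceil\sqrt\eta/\Gamma\rceil$ and $\map L=(\map D\map P^m\map E-\id)/m$. This generates a semigroup of channels, because $\map D\map P^m\map E$ is a channel. Since $m\Gamma=O(\sqrt\eta)$, Eq.~(\ref{eq:DE}) gives
\[
(\map D\map P^m\map E)^\dagger=S^m+O(\eta)=\id+m(S-\id)+O(\eta).
\]
Hence $\map L^\dagger=S-\id+O(\Gamma\sqrt\eta)$ and $e^{\map L^\dagger}=S+O(\Gamma\sqrt\eta)$. The claim follows from (\ref{eq:tele}) with $\map V=e^{\map L}$.
\QED

The error is thus $O(\sqrt\eta)$ on the slow time scale $1/\Gamma$, and it remains small for $n\Gamma\ll\eta^{-1/2}$.

\section{Generalizations to hyperfinite algebras of observables\label{SecVII}}
Infinite spin systems, local regions of quantum fields and continuous classical variables are commonly described by hyperfinite von Neumann algebras other than $\set B(\hil H)$. Their attractors need not contain any minimal projection. Our construction has not used minimal projections, and it carries over. The trace norm in (\ref{eq:eta}) is now the norm of the predual of $M_k(\set M)$.

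\begin{theorem}\label{thm:hyper}
Let $\set M$ be any hyperfinite von Neumann algebra with separable predual. Then theorems \ref{thm:spec}, \ref{thm:algebra}(1,2), \ref{thm:main} and \ref{thm:gen} and corollary \ref{cor:idem} hold with the same constants, where $\set N$ is now a hyperfinite von Neumann algebra with separable predual.
\end{theorem}
\Proof
Apart from statement {\it (3)} of theorem \ref{thm:algebra}, the proofs used only the separability of $\set M_*$, the injectivity of $\set M$ and theorem \ref{thm:dil}. So it suffices to establish theorem \ref{thm:dil} for $\set M$.

By Paschke's theory of self-dual modules \cite{Paschke}, a UCP map from a $C^*$-algebra into $\set M$ has the form $W^\dagger\varrho(\cdot)W$, with a $*$-homomorphism $\varrho$ into matrices over $\set M$ and an isometric column $W$ over $\set M$. Let $\set M\subseteq\set B(\hil H)$, and let $c:\set M^k\to\set M$ be normal and completely bounded. By Ref.~\cite{CS87},
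\[
c(x_1,\dots,x_k)=T^\dagger V_0\pi_1(x_1)V_1\cdots\pi_k(x_k)V_kT ,
\]
where $T:\hil H\to\hil K$ is an isometry, the $\pi_i$ are representations on $\hil K$, and $V_i\in\set B(\hil K)$ with $\prod_i\|V_i\|\le\|c\|_\cb$. Let $E$ be a UCP projection from $\set B(\hil H)$ onto $\set M$. Dilating the UCP map $E(T^\dagger\cdot T)$ on $\set B(\hil K)$ we obtain
\[
c(x_1,\dots,x_k)=W^\dagger\varrho(V_0)\,\varrho\pi_1(x_1)\,\varrho(V_1)\cdots\varrho\pi_k(x_k)\,\varrho(V_k)W ,
\]
and all factors are now matrices over $\set M$.

Each $\varrho\pi_i$ is the sum of a normal and a singular $*$-homomorphism into matrices over $\set M$ \cite{Takesaki}. As $c$ is normal in $x_i$, the contribution of the singular part is both normal and singular in $x_i$, so it vanishes. We may therefore replace the maps $\varrho\pi_i$ by their normal parts, one after the other. Calling the last of them $\pi$ and putting $V=\pi(I)\varrho(V_k)W$ proves statement {\it (2)} of theorem \ref{thm:dil}. Statement {\it (1)} follows in the same way from the dilation of $\Phi$.
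\QED

\section{Summary and Conclusions}
A quantum Markov chain which has almost stopped losing information, and whose spectrum does not fill an annulus, moves almost reversibly on the state space of a von Neumann algebra. The error of this description is proportional to the information loss, with constants that depend neither on the system nor on the size of the attractor. No invariant state is assumed. On a Hilbert space the attractor consists of classical sectors carrying noiseless subsystems, in finite and in infinite dimensions alike. It becomes exact after an enlargement of the space, and in the absence of rotations its slow relaxation is described by a Lindblad generator.

Some limitations should be noted. Our hypothesis is uniform over all initial states and includes reference systems. We therefore do not treat energy-constrained norms, and we do not recover the version of Kitaev's theorem on abstract approximate $C^*$-algebras which has no matrix norms. The universal constants have not been optimized, and the error in theorem \ref{thm:gen} is not uniform in time. Finally, injectivity enters through theorem \ref{thm:dil} and lemmas \ref{lem:ucp} and \ref{lem:iso}. We leave open whether the Choi--Effros theorem is stable on arbitrary von Neumann algebras.

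\end{document}
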